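\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{remark}[proposition]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Lp}{L^\infty_{\mathrm{per}}}
\numberwithin{equation}{section}

\begin{document}

\title[Rearrangement in time of periodic eigenvalues]{Rearrangement in time of periodic-parabolic eigenvalues at arbitrary period and amplitude}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\lambda(c)$ be the principal eigenvalue of $\partial_t-\Delta-c(t)V(x)$, where $c$ is periodic. Bogosel, Mazari-Fouquer and Nadin conjectured that the symmetric decreasing rearrangement of $c$ lowers $\lambda$, and treated quadratic potentials and two asymptotic regimes. We prove this inequality, with its equality cases, for every period and every $c\geq0$ when $V$ is a first non-constant Laplace eigenfunction of the torus, such as $\cos x$. We also prove it for an infinite-dimensional cone of concave potentials in $\R^d$. The proof identifies the Hessian of $-\lambda$ with a non-local Dirichlet form. For an arbitrary symmetric decreasing $V$ on the circle, we show that rearranging $c$ always increases the trace of the period map, so that the conjectured inequality holds up to an error that is exponentially small in the period. An example shows that this error cannot be removed.
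\end{abstract}

\maketitle

\noindent\textbf{Keywords:} Periodic-parabolic operator, Principal eigenvalue, Rearrangement in time, Polarisation, Total positivity.

\noindent\textbf{MSC Classification:} 35P15, 35K10, 49R05, 92D25.

\section{Introduction \& main results}

\subsection{Setting and objectives}

\subsubsection{Scope of the paper}
A small population that diffuses in a $T$-periodic environment with growth rate $m(t,x)$ grows like $e^{-\lambda t}$, where $\lambda$ is the principal eigenvalue of
\begin{equation}\label{Eq:Main}
\partial_tu-\Delta u=mu+\lambda u,\qquad u(t+T,\cdot)=u(t,\cdot),\qquad u>0 .
\end{equation}
Suppose that $m=c(t)V(x)$, so that a fixed habitat $V$ is modulated by a seasonal profile $c$. In which order should the values of $c$ occur for $\lambda$ to be as small as possible? Bogosel, Mazari-Fouquer \& Nadin \cite{BMN} conjectured that the best order is the symmetric decreasing one, $c^\#$. Their results concern quadratic potentials, for which \eqref{Eq:Main} reduces to Riccati equations, and two scaling limits.

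We introduce a method that needs neither an explicit solution nor a small parameter, and we obtain the following results.
\begin{enumerate}
\item On the torus, the conjecture holds for $V=\cos x$, the potential used in the simulations of \cite{BMN}, and for its analogues in every dimension. The period and the profile $c\geq 0$ are arbitrary, and the result is stable under perturbations of $V$ (Theorem \ref{Th:Torus}).
\item In $\R^d$, it holds for a cone of concave potentials that contains $-|x|^\alpha$ for $1<\alpha\leq2$. On an interval, it holds for a linear potential and profiles of any sign (Theorem \ref{Th:Concave}).
\item For every symmetric decreasing $V$ on the circle and every $c$, it holds with the trace of the period map in place of its spectral radius. This extends to potentials that are not products (Theorem \ref{Th:Trace}).
\item For the eigenvalue itself some restriction on $V$ is unavoidable, even among smooth symmetric decreasing functions (Theorem \ref{Th:Example}).
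\end{enumerate}

\subsubsection{State of the art}
\paragraph{\emph{Rearrangement in space}}
For the general theory of \eqref{Eq:Main} we refer to Hess \cite{Hess}. The search for the best spatial arrangement of resources goes back to Cantrell \& Cosner \cite{CC}. Berestycki, Hamel \& Roques \cite{BHR} showed that Steiner symmetrisation of a time-independent potential lowers $\lambda$, and Nadin \cite{Nadin09} obtained a time-periodic version. For heat traces, symmetrisation in space is governed by the Brascamp--Lieb--Luttinger inequality \cite{BLL}. None of these operations changes the order in which the environments are met.

\paragraph{\emph{Dependence on the time variable}}
Liu, Lou, Peng \& Zhou \cite{LLPZ} proved that $\lambda$ is monotone in the frequency. Mazari \cite{Mazari} found obstructions to Talenti inequalities in time. The closest work to ours is \cite{BMN}. There, $\lambda(c^\#)\leq\lambda(c)$ is obtained for $c\geq0$ and negative definite quadratic $V$ in $\R^d$, by reduction to a one-dimensional elliptic theorem of Nadin \cite{Nadin10}. On the torus, monotonicity of optimal profiles is obtained for a large heat operator and, asymptotically, in a singular perturbation limit. Second variations of Floquet eigenvalues around constant controls were used for systems of ODEs in \cite{CGG,CGS}. Our argument requires the sign structure of the second variation around every profile.

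\subsection{Mathematical statement of the problem}

\subsubsection{Rearrangements and admissible classes}
Let $\Lp$ be the space of bounded measurable $T$-periodic functions, and let $\T=\R/2\pi\Z$. A periodic function is \emph{symmetric decreasing} if it is even and non-increasing on the first half of its period. For $c\in\Lp$, we denote by $c^\#$ the symmetric decreasing function with the same distribution function as $c$. Given $\bar c=\bar c^\#$, set
\[
\mathcal C(\bar c):=\Big\{c\in\Lp:\ \int_{-r}^rc^\#\leq\int_{-r}^r\bar c\ \text{ for }0\leq r\leq \tfrac T2,\text{ with equality for }r=\tfrac T2\Big\}.
\]
This set is convex and weakly-$*$ compact, and its extreme points are the functions $c$ with $c^\#=\bar c$ \cite{ATL}. It is therefore the $L^1$-closed convex hull of these functions. When $\bar c$ takes two values, $\mathcal C(\bar c)$ is defined by two pointwise bounds and a prescribed mean.

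\subsubsection{The eigenvalue}
We take $m(t,x)=W(x)+c(t)V(x)$ in one of three settings.
\begin{itemize}
\item[(T)] The domain is $\T^d$, $W=0$ and $V\in C^2(\T^d)$. Every $c\in\Lp$ is admissible.
\item[(R)] The domain is $\R^d$. The functions $V,W:\R^d\to\R$ are radial and concave, $V$ is not constant, and the distribution $\Delta V$ is a locally integrable, non-decreasing function of $|x|$. A profile $c\in\Lp$ is admissible if $c\geq0$ and $c\not\equiv0$.
\item[(I)] The domain is a bounded interval with Dirichlet conditions, $W$ is bounded and concave, and $V(x)=x$. Every $c\in\Lp$ is admissible.
\end{itemize}
Let $U(t,s)$, $t\geq s$, be the evolution operator of $\partial_t-\Delta-m$ on $L^2$, and let $M=M(m):=U(T,0)$ be the period map. The principal eigenvalue is $-\frac1T\log r(M)$, where $r$ is the spectral radius. We denote it by $\lambda(m)$, or by $\lambda(c)$ when $V$ and $W$ are fixed. The statement under study is
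\begin{equation}\label{Eq:P}\tag{$\mathbf P$}
\lambda(c^\#)\leq\lambda(c),\quad\text{with equality if and only if $c$ is a translate of $c^\#$.}
\end{equation}

\subsection{Main results}

\subsubsection{The torus}
\begin{theorem}\label{Th:Torus}
Let $V_0(x)=\sum_{i=1}^da_i\cos(x_i-\theta_i)$, with $V_0\not\equiv0$, and let $T>0$.
\begin{enumerate}
\item If $V=V_0$, then \eqref{Eq:P} holds for every non-negative $c\in\Lp$.
\item For every $K>0$ there is $\delta>0$ such that \eqref{Eq:P} holds whenever $\|V-V_0\|_{C^2}\leq\delta$ and $-\delta\leq c\leq K$.
\end{enumerate}
\end{theorem}
By rescaling time, the first part covers $\omega\partial_t-D\Delta-cV_0$ for all $\omega,D>0$. In the second part, $V$ need not be symmetric or separable.

\subsubsection{Concave potentials}
\begin{theorem}\label{Th:Concave}
In the settings {\rm(R)} and {\rm(I)}, \eqref{Eq:P} holds for every $T>0$ and every admissible $c$.
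\end{theorem}
Setting (R) contains $V=-|x|^\alpha$ for $1<\alpha\leq2$, $V=-\sqrt{1+|x|^2}$, and their positive combinations. Eigenvalues add under separation of variables, so the single case $d=1$, $V=-x^2$, $W=0$ gives back the Gaussian theorem of \cite{BMN}.

\begin{corollary}\label{Co:Optimal}
Let $\bar c=\bar c^\#$ be a profile covered by Theorem \ref{Th:Torus} or \ref{Th:Concave}. The minimisers of $\lambda$ in $\mathcal C(\bar c)$ are exactly the translates of $\bar c$.
\end{corollary}
For $V=\cos x$, $0\leq c\leq1$ and a prescribed mean, the optimal profile is thus the indicator function of one interval, as observed numerically in \cite{BMN}.

\begin{remark}
Theorem \ref{Th:Torus} also applies to a seasonal diffusivity. Let $D\in\Lp$ have a positive lower bound. The change of time $d\tau=D\,dt$ turns $\partial_t-D(t)\Delta-V_0$ into $\partial_\tau-\Delta-cV_0$ with $c=1/D$, and replacing $D$ by $D^\#$ replaces $c$ by a translate of $c^\#$. Hence rearranging $D$ lowers the eigenvalue.
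\end{remark}

\subsubsection{General potentials on the circle}
Let $m$ be bounded and $T$-periodic on $\R\times\T$, and even and uniformly Lipschitz in $x$. We rearrange its \emph{spatial derivative} in time, by setting
\[
m^\star(t,x):=\big(m(\cdot,\pi)\big)^\#(t)+\int_{|x|}^\pi\big(-\partial_xm(\cdot,y)\big)^\#(t)\,dy,\qquad|x|\leq\pi .
\]
The potential $m^\star$ is symmetric decreasing in time and has the same time average as $m$ at each point. If $V$ is symmetric decreasing, then $(cV)^\star=c^\#V$.

\begin{theorem}\label{Th:Trace}
For every $T>0$ and every such $m$,
\begin{equation}\label{Eq:Trace}
\Tr M(m)\leq\Tr M(m^\star)\qquad\text{and}\qquad\lambda(m^\star)\leq\lambda(m)+Ce^{-\gamma T},
\end{equation}
where $C,\gamma>0$ depend only on a bound for $\|m\|_\infty$ and $\|m^\star\|_\infty$. Both inequalities also hold for the pair $(cV,c^\#V)$, for every bounded symmetric decreasing $V$ and every $c\in\Lp$.
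\end{theorem}

\begin{theorem}\label{Th:Example}
For every $T\geq2\pi$ there are a symmetric decreasing $V\in C^\infty(\T)$ and a profile $c$ with values in $\{0,1,2\}$ such that $\lambda(c^\#V)>\lambda(cV)$.
\end{theorem}

\subsection{Some comments on the proofs}\label{Se:Comments}
Fix an admissible $c$ and set $S(t,s):=e^{\lambda(c)(t-s)}U(t,s)$. Let $u$ and $v$ be the positive periodic eigenfunctions of \eqref{Eq:Main} and of its adjoint, normalised so that
\[
u(t)=S(t,s)u(s),\qquad v(s)=S(t,s)^*v(t),\qquad\langle u(t),v(t)\rangle=1 .
\]
Here $\langle f,g\rangle=\int fg$. We introduce the operators
\[
R(t,s)f:=S(t,s)f-\langle v(s),f\rangle u(t),\qquad Af:=V\Delta f-\Delta(Vf)=-2\nabla V\cdot\nabla f-f\Delta V,
\]
and the kernel
\[
j(s,t):=\langle Av(t),R(t,s)Au(s)\rangle,\qquad s<t .
\]
Every $h\in\Lp$ is called an admissible direction, except in (R), where we require $|h|\leq Cc$ for some constant $C$.

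\begin{proposition}\label{Pr:Hessian}
The eigenvalue is real-analytic near $c$ along any finite family of admissible directions. Assume that we are in setting {\rm(T)}, or that $j\geq0$. Then, for admissible directions $h,k$,
\begin{equation}\label{Eq:Hessian}
-T\lambda''(c)[h,k]=\int_0^T\!\!\int_s^\infty j(s,t)\Big(\int_s^th\Big)\Big(\int_s^tk\Big)\,dt\,ds .
\end{equation}
\end{proposition}

If $j>0$, the right-hand side is a Dirichlet form in the primitives of $h$ and $k$. It follows that every two-point rearrangement of $c$ lowers $\lambda$. To prove that $j>0$, we write $j$ as a covariance between the ratios $Au/u$ and $Av/v$, and we deduce from log-concavity that these ratios are monotone. On the torus they need not be monotone in $|x|$, and we run the argument on the Fourier coefficients instead.

The auxiliary tools are classical: polarisation \cite{BT,BS}, the exchange of paths of Karlin \& McGregor \cite{KM}, and the preservation of log-concavity \cite{BL,Hoggar}. The proof of Theorem \ref{Th:Trace} adapts the doubling of variables used for the Ising model by Percus \cite{Percus} and by Messager \& Miracle-Sol\'e \cite{MMS}.

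\section{Proof of Proposition \ref{Pr:Hessian} and a rearrangement criterion}

\subsection{Preliminaries on the eigenvalue problem}
Let $B$ be Brownian motion with generator $\Delta$, killed at the boundary in (I). We use the Feynman--Kac formula
\begin{equation}\label{Eq:FK}
U(t,s)f(x)=\E_x\big[w\,f(B_{t-s})\big],\qquad w=\exp\int_0^{t-s}m(t-r,B_r)\,dr .
\end{equation}
In all three settings $m$ is bounded above. Hence the kernel of $U(t,s)$ is positive and at most $e^{C(t-s)}$ times the heat kernel.

\begin{lemma}\label{Le:Basic}
Let $c$ be admissible.
\begin{enumerate}
\item $M$ is compact, and $r(M)>0$ is an algebraically simple eigenvalue that strictly dominates the rest of the spectrum. There are $C,\gamma>0$ such that
\begin{equation}\label{Eq:Decay}
\|R(t,s)\|\leq Ce^{-\gamma(t-s)},
\end{equation}
in $\mathcal L(L^2)$ for $t\geq s$, and in $\mathcal L(L^1,L^\infty)$ for $t\geq s+1$.
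\item $\lambda$ is invariant under translations and reflections of $c$. It is $L^1$-continuous on uniformly bounded sets of admissible profiles.
\item In {\rm(R)} and {\rm(I)}, $u(t)$ and $v(t)$ are log-concave. In {\rm(R)} they are radial.
\item $Vu(t)$ and $Vv(t)$ are bounded in $L^1\cap L^2$, and $Au(t)$ and $Av(t)$ are bounded in $L^1$, uniformly in $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Compactness is clear on a bounded domain. In (R), \eqref{Eq:FK} gives
\[
|Mf(x)|^2\leq\E_x[w^2]\,(e^{T\Delta}f^2)(x).
\]
Since $V\to-\infty$ at infinity and $\int_0^Tc>0$, we have $\E_x[w^2]\to0$ as $|x|\to\infty$. So $M$ is the norm limit of the Hilbert--Schmidt operators $\mathbf 1_{\{|x|<n\}}M$.

The spectral statement and the positivity of $u,v$ are Jentzsch's theorem for compact operators with a positive kernel \cite[Chapter V, \S6]{Schaefer}. Thus $R(nT,0)$ decays exponentially. Estimate \eqref{Eq:Decay} follows from the kernel bound and the identities
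\begin{equation}\label{Eq:Cocycle}
R(t,s)=S(t,r)R(r,s)=R(t,r)S(r,s),\qquad s\leq r\leq t .
\end{equation}

(2) Translating $c$ translates $u$, and reflecting $c$ replaces $M$ by $M^*$. Let $c_n\to c$ in $L^1$, with a uniform bound. The Cauchy--Schwarz inequality gives $\|M_n-M\|^2\leq\sup_x\E_x|w_n-w|^2$. The expectation tends to $0$ uniformly for bounded $x$, and in (R) it is uniformly small for large $|x|$. The spectral radius is continuous on compact operators.

(3) Convolution with a Gaussian preserves log-concavity, by Pr\'ekopa's theorem. So does multiplication by $e^{\tau m(t,\cdot)}$, $\tau>0$, or by the indicator function of an interval. As in \cite{BL}, Trotter's formula shows that $U(t,s)$ preserves log-concavity when $c$ is a step function, and the general case follows by approximation. Now $u(t)$ is a positive multiple of $\lim_nS(t,-nT)f$, with $f(x)=e^{-|x|^2}$. The same applies to $v(-t)$, which is the eigenfunction of the reflected profile.

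(4) Only (R) needs comment. The function $\Delta V$ is non-positive and non-decreasing in $|x|$, hence bounded outside the unit ball. So $|\nabla V|\leq C(1+|x|)$. A log-concave function in $L^2$ decays exponentially, so the kernel bound and periodicity give $u(t,x)\leq Ce^{-\kappa|x|}$ for some $\kappa>0$. Since $u(t)$ is radially non-increasing, an integration by parts in $|x|$ bounds $\int(1+|x|)|\nabla u(t)|$. The same holds for $v$.
\end{proof}

\subsection{The second variation}
\begin{proof}[Proof of Proposition \ref{Pr:Hessian}]
By \eqref{Eq:FK}, the period map of $c+\sum z_ih_i$ is a bounded holomorphic function of $z$ near $0$. In (R) we use here that $\operatorname{Re}(c+\sum z_ih_i)\geq0$. Analyticity of $\lambda$ follows from Lemma \ref{Le:Basic}(1). Both sides of \eqref{Eq:Hessian} are symmetric and bilinear, so we may take $k=h$.

\textbf{The Hessian as a correlation.}
Let $L(z)$ be $e^{\lambda(c)T}$ times the period map of $c+zh$. Let $\rho(z)$ be its leading eigenvalue, so that $\rho(0)=1$. The perturbation formulas for a simple eigenvalue \cite{Kato} read, at $z=0$,
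\[
\rho'=\langle v(0),L'u(0)\rangle,\qquad
\rho''=\langle v(0),L''u(0)\rangle+2\sum_{n\geq0}\langle v(0),L'R(nT,0)L'u(0)\rangle .
\]
Differentiating \eqref{Eq:FK}, we find
\begin{align*}
\rho'&=\int_0^Th(t)\langle v(t),Vu(t)\rangle\,dt,\\
\langle v(0),L''u(0)\rangle&=2\int_0^T\!\!\int_s^Th(s)h(t)\langle Vv(t),S(t,s)Vu(s)\rangle\,dt\,ds .
\end{align*}
Set $\Gamma(s,t):=\langle Vv(t),R(t,s)Vu(s)\rangle$. By periodicity and \eqref{Eq:Cocycle}, the $n$-th term of the series is the integral of $h(s)h(t)\Gamma(s,t)$ over $0<s<T$, $(n+1)T<t<(n+2)T$. Therefore
\begin{equation}\label{Eq:Correlation}
-T\lambda''(c)[h,h]=\rho''-(\rho')^2=2\int_0^T\!\!\int_s^\infty h(s)h(t)\Gamma(s,t)\,dt\,ds .
\end{equation}

\textbf{Commuting $V$ with the equation.}
Since $V$ commutes with $m$,
\[
(\partial_t-\Delta-m-\lambda)(Vu)=Au,\qquad(-\partial_t-\Delta-m-\lambda)(Vv)=Av .
\]
For $s_0<s<t<t_0$, Duhamel's formula gives, in $L^1$,
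\begin{align*}
Vu(s)&=S(s,s_0)Vu(s_0)+\int_{s_0}^sS(s,\sigma)Au(\sigma)\,d\sigma,\\
Vv(t)&=S(t_0,t)^*Vv(t_0)+\int_t^{t_0}S(\tau,t)^*Av(\tau)\,d\tau .
\end{align*}
In (R), one first writes these identities with the multiplier $V$ replaced by a function in $C_c^\infty$, keeping $m$ fixed. One then approximates $V$ by truncation and mollification, using the bounds in the proof of Lemma \ref{Le:Basic}(4).

We insert both identities in $\Gamma$ and let $s_0\to-\infty$ and $t_0\to+\infty$. By \eqref{Eq:Decay} and \eqref{Eq:Cocycle},
\begin{equation}\label{Eq:Gammaj}
\Gamma(s,t)=\int_{-\infty}^s\int_t^\infty j(\sigma,\tau)\,d\tau\,d\sigma .
\end{equation}

\textbf{Conclusion.}
By \eqref{Eq:Gammaj}, the right-hand side of \eqref{Eq:Correlation} is the integral of $2j(\sigma,\tau)h(s)h(t)$ over $\{\sigma<s<t<\tau,\ 0\leq s<T\}$. This integral converges absolutely. If $j\geq0$, this follows from Tonelli's theorem and the decay of $\Gamma$. In (T), it follows from $|j(s,t)|\leq Ce^{-\gamma(t-s)}$, since $Au$ and $Av$ are bounded in $L^2$.

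The integrand is invariant when all four variables are shifted by $T$. We may thus replace the condition $0\leq s<T$ by $0\leq\sigma<T$. Integrating first in $s$ and $t$ yields $j(\sigma,\tau)(\int_\sigma^\tau h)^2$, which proves \eqref{Eq:Hessian}.
\end{proof}

\subsection{From the second variation to rearrangements}
Set
\[
Q:=\{0\leq s\leq T,\ s\leq t\leq s+T\},\qquad J(s,t):=\sum_{n\geq0}j(s,t+nT).
\]
If $h_1,h_2$ have mean zero, their primitives $g_1,g_2$ are periodic, and \eqref{Eq:Hessian} becomes
\begin{equation}\label{Eq:Dirichlet}
-T\lambda''(c)[h_1,h_2]=\iint_QJ(s,t)\big(g_1(t)-g_1(s)\big)\big(g_2(t)-g_2(s)\big)\,dt\,ds .
\end{equation}

\begin{proposition}\label{Pr:Criterion}
Let $\mathcal I\subset\R$ be a closed interval. Suppose that \eqref{Eq:Dirichlet} holds, with $J>0$ a.e.\ in $Q$, at every admissible profile with values in $\mathcal I$. Then \eqref{Eq:P} holds for all these profiles. If $\bar c=\bar c^\#$ is one of them, the minimisers of $\lambda$ in $\mathcal C(\bar c)$ are exactly the translates of $\bar c$.
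\end{proposition}

The polarisation $c^\tau$ of $c$ about $\tau\in\R$ is defined, for $0<t<T/2$, by
\[
c^\tau(\tau+t)=\max\{c(\tau+t),c(\tau-t)\},\qquad c^\tau(\tau-t)=\min\{c(\tau+t),c(\tau-t)\}.
\]
We use the following elementary form of the approximation of rearrangements by polarisations.

\begin{lemma}\label{Le:Sort}
Let $N=2n+1$, and divide $\R/T\Z$ into $N$ equal cells centred at the points $kT/N$. There is a finite sequence of polarisations that maps every function $c$ that is constant on the cells to a function $\tilde c$ with $\|\tilde c-c^\#\|_{L^1}\leq2\|c\|_\infty T/N$.
\end{lemma}
\begin{proof}
List the cells in the order $0,1,-1,2,-2,\dots,n,-n$. Polarisation about $0$ sorts the pairs $(1,-1),(2,-2),\dots$, placing the larger value first. Polarisation about $\frac T2+\frac T{2N}$ does the same for the pairs $(0,1),(-1,2),\dots$. Unless the list of values is non-increasing, applying both lowers its number of inversions. After $N^2$ such rounds the list is sorted. Each superlevel set is then an arc centred at $0$ or at $T/2N$, and the layer-cake formula gives the estimate.
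\end{proof}

\begin{proof}[Proof of Proposition \ref{Pr:Criterion}]
\textbf{One polarisation.}
We claim that $\lambda(c^\tau)\leq\lambda(c)$, with strict inequality unless
\[
d_\tau(t):=c(\tau+t)-c(\tau-t)
\]
is a.e.\ non-negative or a.e.\ non-positive on $(0,T/2)$.

We may take $\tau=0$. Let $c_e$ be the even part of $c$. Let $h_+$ and $h_-$ be the odd periodic functions that agree on $(0,T/2)$ with the positive and negative parts of $d_0/2$. Then
\[
c=c_e+h_+-h_-,\qquad c^0=c_e+h_++h_- .
\]
For $|a|,|b|\leq1$, the profile $c_e+ah_++bh_-$ lies between $c(t)$ and $c(-t)$ and has the same mean as $c$. It is thus admissible, with values in $\mathcal I$. If $|a|,|b|<1$, the directions $h_\pm$ are admissible at this profile.

Let $F(a,b)$ be its eigenvalue. The function $F$ is continuous on the closed square, and reflection invariance gives $F(-a,-b)=F(a,b)$.

The primitives $g_\pm(t)=\int_0^th_\pm$ are both non-decreasing functions of $\operatorname{dist}(t,T\Z)$. Hence
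\[
\big(g_+(t)-g_+(s)\big)\big(g_-(t)-g_-(s)\big)\geq0\qquad\text{for all }s,t .
\]
If neither $h_+$ nor $h_-$ vanishes, this product is positive near $(s,t)=(0,T/2)$. By \eqref{Eq:Dirichlet}, $\partial_a\partial_bF\leq0$, with strict inequality in that case. The claim follows from
\[
2\big(\lambda(c^0)-\lambda(c)\big)=F(1,1)-F(1,-1)-F(-1,1)+F(-1,-1)=\iint_{(-1,1)^2}\partial_a\partial_bF .
\]

\textbf{The inequality.}
Let $c_N$ be obtained by averaging $c$ on the cells of Lemma \ref{Le:Sort}. Then $c_N\to c$ in $L^1$. Since rearrangement is an $L^1$ contraction, $\tilde c_N\to c^\#$ in $L^1$. We pass to the limit in $\lambda(\tilde c_N)\leq\lambda(c_N)$.

\textbf{The equality case.}
Suppose that $\lambda(c)=\lambda(c^\#)$. Since $(c^\tau)^\#=c^\#$, we have $\lambda(c^\tau)=\lambda(c)$ for all $\tau$. So each $d_\tau$ has one sign on $(0,T/2)$.

Let $\omega=2\pi/T$. Translate $c$ so that $\int_0^Tc\sin\omega t\,dt=0$ and $\kappa:=\int_0^Tc\cos\omega t\,dt\geq0$. Then
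\[
\int_0^{T/2}d_\tau(t)\sin\omega t\,dt=-\kappa\sin\omega\tau .
\]
Thus $d_0=0$, and $d_\tau\leq0$ on $(0,T/2)$ for $0<\tau<T/2$. Hence $c$ is even and non-increasing on $(0,T/2)$, that is, $c=c^\#$.

\textbf{The class $\mathcal C(\bar c)$.}
Its elements have values in $\mathcal I$ and share the same mean. By \eqref{Eq:Dirichlet}, $\lambda$ is strictly concave on this set. We have shown that $\lambda\geq\lambda(\bar c)$ at the extreme points. By concavity and $L^1$-continuity, this holds on all of $\mathcal C(\bar c)$. By strict concavity every minimiser is an extreme point, and the equality case applies.
\end{proof}

\subsection{The kernel $j$ as a covariance}\label{Se:Covariance}
In each application we shall represent $u$, $v$, $Au$ and $Av$ as functions of one real variable $y$, with $u,v>0$ and $\langle f,g\rangle=\int fg\,d\nu$ for some measure $\nu$. In this variable, with $\tau=t-s$,
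\begin{equation}\label{Eq:OneD}
S(t,s)f(y)=\E_y[w\,f(Y_\tau)],\qquad w=\exp\int_0^\tau p(r,Y_r)\,dr .
\end{equation}
Here $p$ is bounded above, and $Y$ is a strong Markov process, two independent copies of which cannot change order without meeting. In (I), $w$ also contains the indicator function of survival.

Define
\[
a:=\frac{Au(s)}{u(s)},\qquad b:=\frac{Av(t)}{v(t)},\qquad\hat a:=\frac{S(t,s)(a\,u(s))}{u(t)} .
\]
The measure $d\mu=u(t)v(t)\,d\nu$ is a probability measure, and $\langle v(s),Au(s)\rangle=\int\hat a\,d\mu$. Therefore
\begin{equation}\label{Eq:Cov}
\begin{aligned}
j(s,t)&=\int\hat ab\,d\mu-\int\hat a\,d\mu\int b\,d\mu\\
&=\iint_{y<y'}\big(\hat a(y')-\hat a(y)\big)\big(b(y')-b(y)\big)\,d\mu(y)\,d\mu(y').
\end{aligned}
\end{equation}

\begin{lemma}\label{Le:Exchange}
Let $Y,Y'$ be independent copies started at $y<y'$, with weights $w,w'$. Let $G$ be the event that $Y_r<Y'_r$ for all $r\leq\tau$. Then
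\[
\hat a(y')-\hat a(y)=\frac{\E\big[\mathbf 1_G\,ww'\,u(s,Y_\tau)u(s,Y'_\tau)\big(a(Y'_\tau)-a(Y_\tau)\big)\big]}{u(t,y)\,u(t,y')} .
\]
\end{lemma}
\begin{proof}
Without the factor $\mathbf 1_G$, this is the definition of $\hat a$. The expectation converges absolutely because $S(t,s)|Au(s)|$ is finite. Outside $G$ the two paths meet. Following \cite{KM}, we exchange them after their first meeting. This preserves their joint law and the product $ww'$, and it reverses the sign of the integrand. So the complement of $G$ contributes zero.
\end{proof}

\section{Proof of Theorem \ref{Th:Torus}}

\subsection{The circle}
We use the normalised measure on the torus. In setting (T) the kernel $j$ is also defined for $t=s$, and it is continuous on $\{s\leq t\}$.

\begin{proposition}\label{Pr:Cosine}
If $d=1$, $V=\cos x$ and $c\geq0$, then $j(s,t)>0$ for all $s\leq t$.
\end{proposition}

\begin{proof}
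If $c\equiv0$, then $u=v=1$ and $j(s,t)=\frac12e^{-(t-s)}$. We assume from now on that $c\not\equiv0$.

\textbf{The equation in Fourier variables.}
For a real even function $f=\sum_{k\in\Z}f_ke^{ikx}$, the evolution $S$ reads
\[
\dot f_k=\frac{c(t)}2\,(f_{k+1}-2f_k+f_{k-1})+\big(\lambda+c(t)-k^2\big)f_k .
\]
Since $c\geq0$, formula \eqref{Eq:OneD} holds in the variable $y=|k|$. The process is $Y=|Z|$, where $Z$ is the random walk on $\Z$ that jumps to each neighbour at rate $c(t-r)/2$ at time $r$. Almost surely, two independent copies never jump at the same time, so they cannot cross without meeting. By Parseval's identity, $\nu$ gives mass $1$ to $0$ and mass $2$ to each positive integer.

\textbf{The coefficients of $u$ are positive and log-concave.}
The function $u(t)$ is a positive multiple of $\lim_nS(t,-nT)1$. It is thus even, and its coefficients are non-negative. We have $u_0>0$, and the walk reaches $0$ from any site in one period with positive probability. So $u_k(t)>0$ for all $k$ and $t$.

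Non-negative log-concave sequences without internal zeros are stable under multiplication by $e^{-\theta k^2}$, $\theta\geq0$, and under convolution \cite{Hoggar}. Multiplication by
\[
e^{\theta\cos x}=\exp\big(\tfrac\theta2e^{ix}\big)\exp\big(\tfrac\theta2e^{-ix}\big)
\]
convolves the coefficients with the log-concave sequence $((\theta/2)^k/k!)_{k\geq0}$ and with its reflection. By Trotter's formula and approximation of $c$ by step functions, the coefficients of $S(t,-nT)1$ satisfy $f_k^2\geq f_{k-1}f_{k+1}$. So do those of $u(t)$.

Finally $u_1<u_0$, because $u(t,x)>0$. The ratios $r_k:=u_{k+1}/u_k$ therefore satisfy
\begin{equation}\label{Eq:Ratios}
1>r_0\geq r_1\geq r_2\geq\dots>0 .
\end{equation}

\textbf{Monotonicity of $Au/u$.}
We have $Au=2\sin x\,\partial_xu+u\cos x$, so
\[
(Au)_k=\big(k-\tfrac12\big)u_{k-1}-\big(k+\tfrac12\big)u_{k+1}.
\]
The ratios $a(k)=(Au)_k/u_k$ are thus
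\[
a(0)=-r_0,\qquad a(k)=\frac{k-\frac12}{r_{k-1}}-\big(k+\tfrac12\big)r_k\quad(k\geq1).
\]
By \eqref{Eq:Ratios},
\[
a(1)-a(0)=\frac1{2r_0}-\frac32r_1+r_0\geq\frac12\Big(\frac1{r_0}-r_0\Big)>0,
\]
and, for $k\geq1$,
\[
a(k+1)-a(k)=\big(k+\tfrac12\big)\Big(\frac1{r_k}+r_k\Big)-\frac{k-\frac12}{r_{k-1}}-\big(k+\tfrac32\big)r_{k+1}\geq\frac1{r_k}-r_k>0 .
\]
So $a$ is strictly increasing. The same argument for the reflected profile shows that $b$ is strictly increasing.

The event that neither walk jumps has positive probability and is contained in $G$. By Lemma \ref{Le:Exchange}, $\hat a$ is strictly increasing, and \eqref{Eq:Cov} gives $j(s,t)>0$.
\end{proof}

\subsection{Higher dimensions and stability}
\begin{proof}[Proof of Theorem \ref{Th:Torus}]
(1) After a translation, $V_0=\sum a_i\cos x_i$ with $a_i\geq0$. Then $u$, $v$ and $S$ are tensor products, and $A=\sum A_i$, where $A_i$ acts on $x_i$. For $i\neq l$,
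\[
\langle A_iv(t),S(t,s)A_lu(s)\rangle=\langle A_iv(t),u(t)\rangle\,\langle v(s),A_lu(s)\rangle,
\]
so the cross terms in $j$ vanish. Thus $j=\sum a_i^2j_i$, where $j_i$ is the kernel of Proposition \ref{Pr:Cosine} for the profile $a_ic$. Hence $J>0$ everywhere on $Q$, and Proposition \ref{Pr:Criterion} applies with $\mathcal I=[0,\infty)$.

(2) By Proposition \ref{Pr:Criterion}, it suffices to find $\delta$ such that $\min_QJ>0$ whenever $\|V-V_0\|_{C^2}\leq\delta$ and $-\delta\leq c\leq K$. Suppose that there is none. Then there are $V_n\to V_0$ in $C^2$ and $c_n\rightharpoonup c$ weakly-$*$, with $0\leq c\leq K$ and $\min_QJ_n\leq0$.

The functions $g_n(t):=\int_0^t(c_n-c)$ tend to $0$ locally uniformly. The family $e^{-g_n(t)V_n}U_n(t,s)e^{g_n(s)V_n}$ is the evolution generated by
\[
\Delta+2g_n\nabla V_n\cdot\nabla+g_n\Delta V_n+g_n^2|\nabla V_n|^2+cV_n .
\]
These coefficients converge to those of $\Delta+cV_0$, uniformly on bounded time intervals. By Duhamel's formula and the smoothing of the heat flow, $U_n(t,s)\to U(t,s)$ in $\mathcal L(L^2)$ and $U_n(s+T,s)\to U(s+T,s)$ in $\mathcal L(L^2,H^1)$, locally uniformly in the time variables.

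Since $r(M)$ is simple and isolated, the eigenvalues converge. With a suitable normalisation, $u_n\to u$ and $v_n\to v$ in $C([0,T];H^1)$. So $j_n\to j$ locally uniformly.

Choose $N$ with $\|R(NT,0)\|<\frac12$. The same bound holds for $R_n$ when $n$ is large, so \eqref{Eq:Decay} holds in $\mathcal L(L^2)$ uniformly in $n$. Therefore $J_n\to J$ uniformly on $Q$. But $J$ is continuous and positive on $Q$ by part (1), a contradiction.
\end{proof}

\section{Proof of Theorem \ref{Th:Concave}}
By Propositions \ref{Pr:Hessian} and \ref{Pr:Criterion}, it suffices to show that $j(s,t)>0$ for $s<t$ and every admissible $c$. We use the notation of Section \ref{Se:Covariance}.

\textbf{Setting (R).}
We take $y=|x|$ and $Y=|B|$, which is a continuous strong Markov process. Here
\[
a(y)=-2V'(y)\,\partial_y\log u(s,y)-\Delta V(y).
\]
The functions $V$ and $\log u(s)$ are radial and concave. Their radial derivatives are thus non-positive and non-increasing, and the product of these derivatives is non-decreasing. This product tends to $0$ as $y\to0$, because $u(s)$ is $C^1$ and $V$ is locally Lipschitz. It is positive for large $y$. Since $\Delta V$ is non-decreasing, $a$ is non-increasing and not constant. The same is true of $b$.

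\textbf{Setting (I).}
We take $y=x$ and $Y=B$. By Lemma \ref{Le:Basic}(3), $a=-2\partial_x\log u(s)$ and $b=-2\partial_x\log v(t)$ are non-decreasing. They are not constant, because $u$ and $v$ vanish on the boundary.

\textbf{Conclusion.}
In both settings, choose interior points $y_1<y_2$ with $a(y_1)\neq a(y_2)$. Start two independent copies of $Y$ at interior points $y<y'$. With positive probability they never meet, they stay in the domain, and they satisfy $Y_\tau<y_1$ and $Y'_\tau>y_2$. By Lemma \ref{Le:Exchange}, $\hat a$ is strictly monotone, in the same direction as $b$. Since $b$ is not constant and $\mu$ has a positive density, \eqref{Eq:Cov} gives $j(s,t)>0$. \qed

\medskip
Theorems \ref{Th:Torus} and \ref{Th:Concave} were both obtained from Proposition \ref{Pr:Criterion}, so Corollary \ref{Co:Optimal} is proved as well.

\section{Proof of Theorem \ref{Th:Trace}}

\subsection{The trace inequality}
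The period map is a product of two Hilbert--Schmidt operators. Its trace is the integral of its kernel on the diagonal, and it does not depend on the origin of time. By the Feynman--Kac formula for the Brownian bridge, the trace is continuous under bounded $L^1$ convergence of $m$. The case of a bounded symmetric decreasing $V$ thus follows from the Lipschitz case.

The term $m(t,\pi)$ multiplies $M$ by $\exp\int_0^Tm(t,\pi)\,dt$, which is unchanged by rearrangement. We may therefore assume that
\[
m(t,x)=\int_{|x|}^\pi q(t,z)\,dz,\qquad q\in L^\infty .
\]
The sequence of polarisations in Lemma \ref{Le:Sort} does not depend on the function. After averaging $q$ in time on the cells, we can apply it to all the $q(\cdot,z)$ at once. So it suffices to show that polarising every $q(\cdot,z)$ about $0$ does not decrease the trace.

Splitting $L^2(\T)$ into even and odd functions writes the trace as the sum of the Neumann and Dirichlet traces on $(0,\pi)$. We treat the two in the same way, and $\Tr$ now denotes either of them.

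\textbf{Folding the period.}
The adjoint of $U(0,-T/2)$ is the evolution operator $\check U(T/2,0)$ of the potential $m(-t,x)$. In terms of kernels,
\[
\Tr M=\int_0^\pi\!\!\int_0^\pi U(T/2,0)(x,z)\,\check U(T/2,0)(x,z)\,dx\,dz=\big\langle\delta,(U\otimes\check U)(T/2,0)\,\delta\big\rangle,
\]
where $\delta$ is the measure $\delta(x-y)$ on $(0,\pi)^2$. The operator $U\otimes\check U$ is the heat evolution on the square with potential
\[
m(t,x)+m(-t,y)=m_e(t,x)+m_e(t,y)+N(t,x,y),\qquad N(t,x,y):=\int_x^yq_o(t,z)\,dz .
\]
Here $m_e$ is the even part of $m$ in time, and $q_o$ is the odd part of $q$.

For $0<t<T/2$, polarisation leaves $m_e$ unchanged and replaces $q_o$ by $|q_o|$. It thus replaces $N$ by a function $\tilde N$ that is antisymmetric in $(x,y)$ and satisfies
\begin{equation}\label{Eq:Domination}
|N|\leq\tilde N\qquad\text{on }\{x<y\}.
\end{equation}

\textbf{Expansion in $N$.}
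Let $k$ be the kernel, between times $s$ and $t$, of the evolution on $(0,\pi)$ with potential $m_e$. Let $E(t,s)$ be the operator with kernel $k\otimes k$. Iterating Duhamel's formula gives
\[
\Tr M=\sum_{n\geq0}\ \int_{0<t_1<\dots<t_n<T/2}\big\langle\delta,E(T/2,t_n)N(t_n)E(t_n,t_{n-1})\cdots N(t_1)E(t_1,0)\,\delta\big\rangle .
\]
The $n$-th term is at most $(\|N\|_\infty T/2)^n\langle\delta,E(T/2,0)\delta\rangle/n!$ in absolute value.

The operator $E$ preserves symmetry and antisymmetry in $(x,y)$, while multiplication by $N$ exchanges them. So the terms with odd $n$ vanish. If we restrict symmetric and antisymmetric functions to the triangle $\{x<y\}$, then $E$ acts on them through the respective kernels
\[
k(x,x')k(y,y')\pm k(x,y')k(y,x'),\qquad x<y,\quad x'<y' .
\]
Both kernels are non-negative. For the minus sign, the exchange argument of Lemma \ref{Le:Exchange} identifies the kernel with the weighted density of two reflected or killed Brownian paths that do not meet.

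Each term with even $n$ is therefore the integral of $\prod_iN(t_i,x_i,y_i)$ over $\{x_i<y_i\text{ for all }i\}$, against a non-negative measure that depends only on $m_e$. By \eqref{Eq:Domination}, it does not decrease when $N$ is replaced by $\tilde N$. This proves the first inequality in \eqref{Eq:Trace}.

\subsection{Back to the eigenvalue}
We return to $\T$ and let $\|m\|_\infty\leq K$. There is $\kappa=\kappa(K)\in(0,1)$ such that the kernel of $U(s+1,s)$ lies between $\kappa$ and $\kappa^{-1}$. The Markov kernels
\[
P_{t,s}(x,y):=\frac{S(t,s)(x,y)\,u(s,y)}{u(t,x)}
\]
map the probability density $\mu_t:=u(t)v(t)$ to $\mu_s$. With $\nu_s:=u(s)/\int u(s)$, they satisfy
\[
\kappa^2\nu_s(y)\leq P_{s+1,s}(x,y)\leq\kappa^{-2}\nu_s(y).
\]
Let $T\geq2$. By Doeblin's argument, the lower bound gives
\[
\|P_{T,1}(x,\cdot)-\mu_1\|_{L^1}\leq2(1-\kappa^2)^{T-2}.
\]
Using the upper bound for the last step, we obtain
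\[
|P_{T,0}(x,y)-\mu_0(y)|\leq2\kappa^{-2}(1-\kappa^2)^{T-2}\nu_0(y).
\]
We integrate on the diagonal and use $u(T)=u(0)$:
\[
\big|e^{\lambda(m)T}\Tr M(m)-1\big|\leq2\kappa^{-2}(1-\kappa^2)^{T-2}.
\]
Applied to both potentials, this gives the second inequality in \eqref{Eq:Trace} for $T\geq T_0(K)$. For smaller $T$ it follows from $|\lambda|\leq K$, after increasing $C$. \qed

\section{Proof of Theorem \ref{Th:Example}}
We first study a short season during which part of the circle is lethal. We show that the middle of this season is not the best time to add resources near the origin.

\textbf{A problem with an obstacle.}
Let $\ell=\pi/3$ and $0<a<1$. Consider the heat equation on $\T$, with killing outside $(-\ell,\ell)$ whenever $\operatorname{dist}(t,T\Z)<a$. Its period map is
\[
M_\infty=e^{a\Delta_D}e^{(T-2a)\Delta}e^{a\Delta_D},
\]
where $e^{t\Delta_D}$ is the Dirichlet semigroup of $(-\ell,\ell)$, extended by zero. This operator is compact and self-adjoint. Its kernel is positive on $(-\ell,\ell)^2$ and vanishes elsewhere. So $r(M_\infty)$ is a simple eigenvalue, with an even eigenfunction $\phi\geq0$.

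Let $w$ solve the problem with killing for $t\geq-T$, with $w(-T)=\phi$. We normalise $\phi$ so that $\psi:=w(a-T)$ has mean $1$. We claim that, for small $a$,
\begin{equation}\label{Eq:Convex}
w(a/2,0)\,w(-a/2,0)>w(0,0)^2 .
\end{equation}
Let $z$ solve the heat equation without killing, with $z(a-T)=\psi$. Then
\[
z(t,0)=1+2\sum_{k\geq1}\psi_ke^{-k^2\tau},\qquad\tau=t+T-a .
\]
Since $\psi\geq0$ is supported in $[-\ell,\ell]$, we have $|\psi_k|\leq1$ and $\psi_1\geq\frac12$. For $|t|\leq a$ we have $4\leq\tau\leq T$. It follows that, at $x=0$,
\[
1\leq z\leq1.1,\qquad|\partial_tz|\leq2.1\,e^{-\tau},\qquad\partial_t^2z\geq0.9\,e^{-\tau}.
\]
Hence $\partial_t^2\log z(t,0)\geq\frac12e^{-T}$, and
\[
z(a/2,0)\,z(-a/2,0)\geq z(0,0)^2+\tfrac18e^{-T}a^2 .
\]
On the other hand, $w(-a)=z(-a)\leq2$. Brownian motion started at $0$ leaves $(-\ell,\ell)$ within time $2a$ with probability at most $2e^{-\ell^2/(8a)}$. So
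\[
0\leq z(t,0)-w(t,0)\leq4e^{-\ell^2/(8a)}\qquad\text{for }|t|\leq a .
\]
This error is $o(a^2)$, which proves \eqref{Eq:Convex}. We fix such an $a$.

\textbf{Choice of the profile.}
By \eqref{Eq:Convex}, there is a smooth symmetric decreasing $V_1\geq0$, concentrated near $0$, such that
\[
\Phi(t):=\frac{\langle w(-t),V_1w(t)\rangle}{\|w(0)\|_{L^2}^2}
\]
satisfies $\Phi(a/2)>\Phi(0)$. For $0<\eta<a/2$, define on $(-T/2,T/2)$
\[
c=\mathbf 1_{(-a,a)}+\mathbf 1_{(a/2-\eta,\,a/2+\eta)},\qquad\text{so that}\qquad c^\#=\mathbf 1_{(-a,a)}+\mathbf 1_{(-\eta,\eta)} .
\]
Since $\Phi$ is continuous on $(-a,a)$, we can fix $\eta$ such that $\int_{-a}^ac\,\Phi>\int_{-a}^ac^\#\Phi$.

Let $r_\varepsilon(c)$ be the spectral radius for the problem with killing and with the additional potential $\varepsilon cV_1$. The unperturbed problem is even in time, so $w(-t)$ solves its adjoint. First-order perturbation theory gives
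\[
\frac d{d\varepsilon}\Big|_{\varepsilon=0}\log r_\varepsilon(c)=\int_{-a}^ac\,\Phi,
\]
and likewise for $c^\#$. We fix $\varepsilon>0$ such that $r_\varepsilon(c)>r_\varepsilon(c^\#)$.

\textbf{Removing the obstacle.}
Let $\chi\in C^\infty(\T)$ be even and non-decreasing on $[0,\pi]$, and let it vanish exactly on $[-\ell,\ell]$. Then $V:=\varepsilon V_1-n\chi$ is smooth and symmetric decreasing.

Both $c$ and $c^\#$ are positive exactly when $\operatorname{dist}(t,T\Z)<a$. By the Feynman--Kac formula, as $n\to\infty$ the kernels of $M(cV)$ and $M(c^\#V)$ decrease to those of the two problems with killing. The convergence thus holds in Hilbert--Schmidt norm, and the spectral radii tend to $r_\varepsilon(c)$ and $r_\varepsilon(c^\#)$. For large $n$ we obtain $\lambda(cV)<\lambda(c^\#V)$. \qed

\section{Conclusion}
The conjecture of \cite{BMN} holds at every period for cosine and suitably concave habitats with non-negative profiles. For general symmetric decreasing habitats on the circle, it is true for the trace and false for the eigenvalue.

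We leave two questions open. The first is whether \eqref{Eq:P} holds for $V=\cos x$ and all sign-changing profiles. In that case the Fourier system is no longer cooperative, and we only have Theorem \ref{Th:Torus}(2) and Theorem \ref{Th:Trace}. The second is whether \eqref{Eq:P} holds for every non-constant symmetric decreasing $V$ when $c$ takes two values, since the example of Theorem \ref{Th:Example} uses three.

\begin{thebibliography}{99}

\bibitem{ATL} A.~Alvino, G.~Trombetti, and P.-L.~Lions. On optimization problems with prescribed rearrangements. \emph{Nonlinear Anal.}, 13:185--220, 1989.

\bibitem{BT} A.~Baernstein II and B.~A.~Taylor. Spherical rearrangements, subharmonic functions, and $*$-functions in $n$-space. \emph{Duke Math. J.}, 43:245--268, 1976.

\bibitem{BHR} H.~Berestycki, F.~Hamel, and L.~Roques. Analysis of the periodically fragmented environment model. I: Species persistence. \emph{J. Math. Biol.}, 51:75--113, 2005.

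\bibitem{BMN} B.~Bogosel, I.~Mazari-Fouquer, and G.~Nadin. Optimisation of space-time periodic eigenvalues. arXiv:2501.02900, 2025.

\bibitem{BL} H.~J.~Brascamp and E.~H.~Lieb. On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation. \emph{J. Funct. Anal.}, 22:366--389, 1976.

\bibitem{BLL} H.~J.~Brascamp, E.~H.~Lieb, and J.~M.~Luttinger. A general rearrangement inequality for multiple integrals. \emph{J. Funct. Anal.}, 17:227--237, 1974.

\bibitem{BS} F.~Brock and A.~Yu.~Solynin. An approach to symmetrization via polarization. \emph{Trans. Amer. Math. Soc.}, 352:1759--1796, 2000.

\bibitem{CGG} V.~Calvez, P.~Gabriel, and S.~Gaubert. Non-linear eigenvalue problems arising from growth maximization of positive linear dynamical systems. arXiv:1404.1868, 2014.

\bibitem{CC} R.~S.~Cantrell and C.~Cosner. Diffusive logistic equations with indefinite weights: population models in disrupted environments. \emph{Proc. Roy. Soc. Edinburgh Sect. A}, 112:293--318, 1989.

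\bibitem{CGS} J.-M.~Coron, P.~Gabriel, and P.~Shang. Optimization of an amplification protocol for misfolded proteins by using relaxed control. arXiv:1309.2477, 2013.

\bibitem{Hess} P.~Hess. \emph{Periodic-parabolic boundary value problems and positivity}. Pitman Res. Notes Math. Ser. 247, Longman, 1991.

\bibitem{Hoggar} S.~G.~Hoggar. Chromatic polynomials and logarithmic concavity. \emph{J. Combin. Theory Ser. B}, 16:248--254, 1974.

\bibitem{KM} S.~Karlin and J.~McGregor. Coincidence probabilities. \emph{Pacific J. Math.}, 9:1141--1164, 1959.

\bibitem{Kato} T.~Kato. \emph{Perturbation theory for linear operators}. Springer, second edition, 1976.

\bibitem{LLPZ} S.~Liu, Y.~Lou, R.~Peng, and M.~Zhou. Monotonicity of the principal eigenvalue for a linear time-periodic parabolic operator. \emph{Proc. Amer. Math. Soc.}, 147:5291--5302, 2019.

\bibitem{Mazari} I.~Mazari. A note on the rearrangement of functions in time and on the parabolic Talenti inequality. \emph{Ann. Univ. Ferrara}, 68:137--145, 2022.

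\bibitem{MMS} A.~Messager and S.~Miracle-Sol\'e. Correlation functions and boundary conditions in the Ising ferromagnet. \emph{J. Stat. Phys.}, 17:245--262, 1977.

\bibitem{Nadin09} G.~Nadin. The principal eigenvalue of a space-time periodic parabolic operator. \emph{Ann. Mat. Pura Appl.}, 188:269--295, 2009.

\bibitem{Nadin10} G.~Nadin. The effect of the Schwarz rearrangement on the periodic principal eigenvalue of a nonsymmetric operator. \emph{SIAM J. Math. Anal.}, 41:2388--2406, 2010.

\bibitem{Percus} J.~K.~Percus. Correlation inequalities for Ising spin lattices. \emph{Comm. Math. Phys.}, 40:283--308, 1975.

\bibitem{Schaefer} H.~H.~Schaefer. \emph{Banach lattices and positive operators}. Springer, 1974.

\end{thebibliography}

\end{document}
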